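\documentclass[final,3p,times]{elsarticle}
\usepackage{hyperref}
\usepackage{amssymb}
\usepackage{amsthm,amsmath}
\usepackage{enumerate}
\biboptions{sort&compress,square,numbers}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Px}{\mathbb{P}_x}
\newcommand{\Exx}{\mathbb{E}_x}
\newcommand{\Ps}{\mathbb{P}_*}
\newcommand{\Es}{\mathbb{E}_*}

\begin{document}

\begin{frontmatter}

\title{An elementary approach to invariant densities for semiflows with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Biedrzycka and Tyran-Kami\'nska derives non-explosion of a semiflow with jumps, together with existence, uniqueness and strict positivity of its invariant density, from properties of the chain of post-jump positions. We give a short proof of this theorem directly from the construction of the process. It uses no generators, perturbation theorems or ergodic theorems. The same argument shows that the sufficient condition for existence, a finite mean time between jumps, is also necessary.
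\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:int}

We consider semiflows with jumps, that is, piecewise deterministic Markov processes (PDMPs) in the sense of Davis \cite{davis84,davis93} that have no active boundary. Such a process moves along a semiflow $\pi$, leaves its current trajectory at a rate $\varphi$, and chooses its new position according to a kernel $\J$. The post-jump positions form a Markov chain that is often easier to analyze than the process, so one would like to pass from invariant densities of the chain to those of the process.

The setting is that of \cite{BT16}. Let $g\colon\mathbb{R}^d\to\mathbb{R}^d$ be locally Lipschitz, and let $E\subseteq\mathbb{R}^d$ be a Borel set, with Borel $\sigma$-algebra $\B(E)$. Suppose that for every $x\in E$ the solution $t\mapsto\pi_tx$ of
\begin{equation}\label{e:de}
x'(t)=g(x(t)),\quad x(0)=x,
\end{equation}
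is defined and stays in $E$ for all $t\ge0$. By uniqueness of solutions and their continuous dependence on initial data, $\pi_{t+s}=\pi_t\circ\pi_s$, each $\pi_t$ is one-to-one, and $(t,x)\mapsto\pi_tx$ is continuous.

We make the following standing assumptions. The set $E$ carries a $\sigma$-finite Borel measure $m$, to which the abbreviation a.e.\ refers. Each $\pi_t$ is \emph{nonsingular}: $m(B)=0$ implies $m(\pi_t^{-1}(B))=0$. The function $\varphi\colon E\to[0,\infty)$ is continuous, and the strictly positive function
\begin{equation}\label{e:psi}
\psi_t(x)=\exp\Bigl\{-\int_0^t\varphi(\pi_sx)\,ds\Bigr\}
\end{equation}
tends to $0$ as $t\to\infty$ for every $x\in E$. Finally, $\J$ is a stochastic kernel on $E$. In \cite{BT16} it is a mixture of nonsingular transformations, but its form will play no role here.

The process $\{X(t)\}_{t\ge0}$ and its jump times $0=t_0<t_1<\ldots$ are built recursively. Given the history up to $t_n$, with $X(t_n)=x$, the waiting time $t_{n+1}-t_n$ exceeds $s$ with probability $\psi_s(x)$, and $X(t_n+s)=\pi_sx$ while the wait lasts. If the waiting time equals $s$, then $X(t_{n+1})$ is drawn from $\J(\pi_sx,\cdot)$. From the time $t_\infty=\lim_nt_n$ on, the process stays at a point $\Delta\notin E$. We write $\Px$ for the joint law of the process and its jump times when $X(0)=x$, and $\Exx$ for the corresponding expectation. The transition kernels of the chain $(X(t_n))_{n\ge0}$ and of the process are
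\[
\K(x,B)=\Px(X(t_1)\in B),\qquad P_t(x,B)=\Px(X(t)\in B),\qquad x\in E,\ B\in\B(E).
\]
The process is \emph{non-explosive} if $\Px(t_\infty=\infty)=1$ for a.e.\ $x$. A measurable function $f\colon E\to[0,\infty]$ is \emph{invariant} for the process if
\[
\int_EP_t(x,B)f(x)\,m(dx)=\int_Bf(x)\,m(dx),\quad t\ge0,\ B\in\B(E).
\]
It is an \emph{invariant density} if also $\int_Ef\,dm=1$. Thus invariant densities are exactly the densities of absolutely continuous invariant probability measures.

Our aim is a short proof of the following result, which is the main theorem of \cite{BT16}.

\begin{theorem}[{\cite[Theorem 1.1]{BT16}}]\label{t:main}
Suppose that exactly one probability measure $\mu_*\ll m$ is invariant for the chain $(X(t_n))_{n\ge0}$, and that $f_*=d\mu_*/dm>0$ a.e. Then:
\begin{enumerate}[\upshape(1)]
\item\label{i:expl} The process $\{X(t)\}_{t\ge0}$ is non-explosive.
\item\label{i:uniq} It has at most one invariant density, and any invariant density is strictly positive a.e.
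\item\label{i:exist} It has an invariant density if
\begin{equation}\label{e:mean}
\int_E\Exx(t_1)f_*(x)\,m(dx)<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

The proof in \cite{BT16} is functional analytic. It constructs a semigroup on $L^1$ by the Kato--Voigt perturbation theorem, identifies this semigroup with the process by \cite[Theorem 5.2]{tyran09}, and combines mean ergodicity of the chain with a transfer of subinvariant functions in both directions. The semigroup method was extended to PDMPs with boundary in \cite{GT19}. Under other assumptions, correspondences between stationary distributions of the process and of the chain were obtained with the extended generator in \cite{costa90} and \cite[Section 34]{davis93}, with the weak generator in \cite{czapla23}, and with Palm measures, for a particular model, in \cite{RV20}.

In these approaches uniqueness is obtained by turning an invariant measure of the process into one for the chain. For unbounded $\varphi$ one must then show that the resulting measure is finite. We avoid this step altogether. The hypothesis on the chain implies directly that the process is irreducible, and irreducibility gives uniqueness and positivity at once.

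The individual devices are classical, and our contribution is to show that they suffice for Theorem~\ref{t:main}. Proposition~\ref{p:cycle} is the cycle formula of Khas'minskii \cite{khas60} and of regenerative and Palm theory \cite[Chapters VI and VII]{asmussen03}; the invariant density it produces is the one found in \cite{costa90,BT16}. Proposition~\ref{p:irr} uses the fact that the zero set of a potential is absorbing, see \cite[Chapter 4]{MT93} and \cite{attali26a}. Lemma~\ref{l:comp} adapts the argument that the positive part of a fixed point of a Markov operator is again a fixed point \cite[Section 3.1]{LM94}. For a recent discussion of uniqueness as a consequence of irreducibility see \cite{attali26b}. None of these works is needed to follow the proof. Besides the properties of \eqref{e:de} listed above, we use only the Fubini--Tonelli and Radon--Nikodym theorems and inner regularity of finite Borel measures on $\mathbb{R}^d$.

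Irreducibility is established in Section~\ref{sec:irr}. In Section~\ref{sec:inv} we prove Theorem~\ref{t:main} and show that condition \eqref{e:mean} is necessary.

\section{Irreducibility of semiflows with jumps}\label{sec:irr}

From now on the assumptions of Theorem~\ref{t:main} are in force. In particular, $m$ and $\mu_*$ have the same null sets. We write $\Ps$ and $\Es$ when $X(0)$ has distribution $\mu_*$. The construction of the process gives two restart properties.
\begin{enumerate}[\upshape(a)]
\item\label{r:jump} Given $t_1$ and $X(t_1)=y$, the process $X(t_1+\cdot)$, with jump times $t_{n+1}-t_1$, has law $\mathbb{P}_y$. Since $\mu_*$ is invariant for the chain, under $\Ps$ this shifted process again has law $\Ps$.
\item\label{r:flow} Under $\Px$, given $t_1>s$, the process $X(s+\cdot)$ has law $\mathbb{P}_{\pi_sx}$. Indeed, $\psi_{s+r}(x)/\psi_s(x)=\psi_r(\pi_sx)$ and $\pi_{s+r}x=\pi_r(\pi_sx)$. Hence the two laws agree up to and including the first jump, after which \eqref{r:jump} applies.
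\end{enumerate}

For $B\in\B(E)$ we denote the mean time spent in $B$ before the first jump, and the mean total time spent in $B$, by
\[
R(x,B)=\Exx\int_0^{t_1}1_B(X(s))\,ds=\int_0^\infty\psi_s(x)1_B(\pi_sx)\,ds,
\qquad
U(x,B)=\int_0^\infty P_t(x,B)\,dt.
\]
Both may be infinite. Splitting the time axis at $t_1$ and using \eqref{r:jump}, we get
\begin{equation}\label{e:U}
U(x,B)=R(x,B)+\int_EU(y,B)\,\K(x,dy),\quad x\in E.
\end{equation}

We begin with a fact about the semiflow alone. It is a one-sided version of the familiar Fubini argument for quasi-invariant measures.

\begin{lemma}\label{l:flow}
If $D\in\B(E)$ and $m(D)>0$, then $R(x,D)>0$ for some $x\in D$.
\end{lemma}

\begin{proof}
By inner regularity of $\mu_*$ we may assume that $D$ is compact. Then $\{(t,\pi_tx):t\in[0,1],\,x\in D\}$ is compact as well. Each of its $t$-sections $\pi_t(D)$ has positive measure, because $D\subseteq\pi_t^{-1}(\pi_t(D))$ and $\pi_t$ is nonsingular. By Fubini's theorem there is $y\in E$ for which the compact set
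\[
J=\{t\in[0,1]:y\in\pi_t(D)\}
\]
has positive Lebesgue measure. Let $r=\max J$ and write $y=\pi_rx$ with $x\in D$. For $t\in J$ we have $\pi_t(\pi_{r-t}x)=y\in\pi_t(D)$, so $\pi_{r-t}x\in D$, as $\pi_t$ is one-to-one. Thus $\pi_sx\in D$ for all $s\in r-J$, and $R(x,D)>0$.
\end{proof}

The next result is the only place where the uniqueness of $\mu_*$ enters.

\begin{proposition}\label{p:irr}
If $B\in\B(E)$ and $m(B)>0$, then $U(x,B)>0$ for a.e.\ $x\in E$.
\end{proposition}

\begin{proof}
Suppose that the set $C=\{x:U(x,B)=0\}$ has positive measure. By \eqref{e:U},
\[
R(x,B)=0\quad\text{and}\quad\K(x,C)=1\quad\text{for every }x\in C.
\]
The second equality and the invariance of $\mu_*$ give
\[
\int_C\K(x,A)\,\mu_*(dx)=\int_C\K(x,A\cap C)\,\mu_*(dx)\le\mu_*(A\cap C),\quad A\in\B(E).
\]
As functions of $A$, both sides are measures of total mass $\mu_*(C)$, so they coincide. Hence $\mu_*(\cdot\cap C)/\mu_*(C)$ is an absolutely continuous invariant probability measure for the chain. It must be $\mu_*$, so $m(E\setminus C)=0$. Lemma~\ref{l:flow}, applied to $D=B\cap C$, now yields a point $x\in C$ with $R(x,B)>0$, a contradiction.
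\end{proof}

\section{Existence and uniqueness of invariant densities}\label{sec:inv}

Consider the measure
\[
\overline{\mu}(B)=\int_ER(x,B)\,\mu_*(dx)=\Es\int_0^{t_1}1_B(X(s))\,ds,\quad B\in\B(E).
\]
If $m(B)=0$, then $\mu_*(\pi_s^{-1}(B))=0$ for all $s$, and $\overline{\mu}(B)=0$ by Fubini's theorem. Hence $\overline{\mu}=\overline{f}\,m$ for some measurable $\overline{f}\colon E\to[0,\infty]$, and
\begin{equation}\label{e:mass}
\int_E\overline{f}\,dm=\Es(t_1)=\int_E\Exx(t_1)f_*(x)\,m(dx)\in(0,\infty].
\end{equation}

\begin{proposition}\label{p:cycle}
The function $\overline{f}$ is invariant for the process.
\end{proposition}

\begin{proof}
Fix $t\ge0$ and $B\in\B(E)$. For random times $a\le b$ put $I(a,b)=\Es\int_a^b1_B(X(s))\,ds$, so that $\overline{\mu}(B)=I(0,t_1)$. By \eqref{r:flow},
\[
\int_EP_t(y,B)\,\overline{\mu}(dy)
=\int_E\int_0^\infty\psi_s(x)P_t(\pi_sx,B)\,ds\,\mu_*(dx)
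=\int_0^\infty\Ps(t_1>s,\,X(s+t)\in B)\,ds
=I(t,t_1+t).
\]
Cutting the interval $[0,t_1+t]$ first at $t$ and then at $t_1$, we obtain
\[
I(0,t)+I(t,t_1+t)=I(0,t_1)+I(t_1,t_1+t).
\]
By \eqref{r:jump} we have $I(t_1,t_1+t)=I(0,t)\le t$. These two terms cancel, leaving $I(t,t_1+t)=\overline{\mu}(B)$.
\end{proof}

We next show that invariant functions cannot cross.

\begin{lemma}\label{l:comp}
Let $f$ and $h$ be invariant for the process, with $f$ integrable. Then either $f>h$ a.e.\ or $f\le h$ a.e.
\end{lemma}

\begin{proof}
Let $A=\{f>h\}$, so that $\int_Ah\,dm\le\int_Af\,dm<\infty$. Since $f$ and $h$ are invariant and $f\le h$ outside $A$,
\[
\int_A(f-h)\,dm=\int_EP_t(\cdot,A)f\,dm-\int_EP_t(\cdot,A)h\,dm\le\int_AP_t(\cdot,A)(f-h)\,dm .
\]
As $f-h>0$ on $A$, this forces $P_t(x,A)=1$ for a.e.\ $x\in A$. Hence $\int_AP_t(x,E\setminus A)\,m(dx)=0$ for every $t$, and integration over $t$ gives $\int_AU(x,E\setminus A)\,m(dx)=0$. By Proposition~\ref{p:irr}, either $m(E\setminus A)=0$ or $m(A)=0$.
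\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\eqref{i:expl} By \eqref{r:jump}, the variables $t_\infty-t_1$ and $t_\infty$ have the same law under $\Ps$. With the convention $e^{-\infty}=0$, the nonnegative variable $e^{-(t_\infty-t_1)}-e^{-t_\infty}$ therefore has mean zero. It is strictly positive on $\{t_\infty<\infty\}$, because $t_1>0$. Thus $\Ps(t_\infty<\infty)=0$, that is, $\Px(t_\infty=\infty)=1$ for a.e.\ $x$.

\eqref{i:uniq} Let $f$ be an invariant density. Lemma~\ref{l:comp} with $h=0$ gives $f>0$ a.e. Now let $h$ be any invariant density. Since $f$ and $h$ have the same integral, $f>h$ a.e.\ is impossible. Hence $f\le h$ a.e., and so $f=h$ a.e.

\eqref{i:exist} If \eqref{e:mean} holds, then $\overline{f}/\Es(t_1)$ is an invariant density, by \eqref{e:mass} and Proposition~\ref{p:cycle}.
\end{proof}

Lemma~\ref{l:comp} also gives the converse of part \eqref{i:exist}. In \cite{BT16} the necessity of \eqref{e:mean} is stated for partially integral semigroups; see \cite[Corollary 3.16]{BT16}.

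\begin{corollary}\label{c:nec}
Under the assumptions of Theorem~\ref{t:main}, the process has an invariant density if and only if \eqref{e:mean} holds.
\end{corollary}

\begin{proof}
Let $f$ be an invariant density. Since $\varphi(\pi_sx)\psi_s(x)=-\frac{d}{ds}\psi_s(x)$ and $\psi_s(x)\to0$ as $s\to\infty$, we have $\int_E\varphi\overline{f}\,dm=1$. In particular, $\overline{f}$ is finite on a set of positive measure. As $f>0$ a.e., the set $\{f>c\overline{f}\}$ has positive measure for some $c>0$. By Proposition~\ref{p:cycle} and Lemma~\ref{l:comp}, $f>c\overline{f}$ a.e. Thus $\overline{f}$ is integrable, and \eqref{e:mean} follows from \eqref{e:mass}.
\end{proof}

\begin{remark}
Injectivity of $\pi_t$ and compactness are used only in Lemma~\ref{l:flow}. In the semigroup formulation \cite[Theorem 3.15]{BT16} it is assumed that the operators $S(t)$ on $L^1$ defined by
\[
\int_BS(t)f\,dm=\int_E\psi_t(x)1_B(\pi_tx)f(x)\,m(dx)
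\]
form a strongly continuous semigroup. In that case the lemma is immediate. For $m(D)>0$ we have
\[
\int_DR(x,D)\,\mu_*(dx)=\int_0^\infty\int_DS(t)(1_Df_*)\,dm\,dt>0,
\]
because the inner integral tends to $\mu_*(D)>0$ as $t\downarrow0$. The rest of the proof is unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{asmussen03}
S.~Asmussen, Applied Probability and Queues, 2nd ed., Springer, New York, 2003.

\bibitem{attali26a}
J.-G.~Attali, One-sided transfer and absorbing structure for Markov kernels, preprint, 2026, arXiv:2601.04900.

\bibitem{attali26b}
J.-G.~Attali, Existence and uniqueness of invariant measures for non-Feller Markov semigroups, preprint, 2026, arXiv:2601.13354.

\bibitem{BT16}
W.~Biedrzycka, M.~Tyran-Kami\'nska, Existence of invariant densities for semiflows with jumps, J. Math. Anal. Appl. 435 (2016) 61--84, arXiv:1510.03633.

\bibitem{costa90}
O.L.V.~Costa, Stationary distributions for piecewise-deterministic Markov processes, J. Appl. Probab. 27 (1990) 60--73.

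\bibitem{czapla23}
D.~Czapla, On the existence and uniqueness of stationary distributions for some piecewise deterministic Markov processes with state-dependent jump intensity, 2023, arXiv:2303.11576.

\bibitem{davis84}
M.H.A.~Davis, Piecewise-deterministic Markov processes: a general class of non-diffusion stochastic models, J. Roy. Statist. Soc. Ser. B 46 (1984) 353--388.

\bibitem{davis93}
M.H.A.~Davis, Markov Models and Optimization, Chapman \& Hall, London, 1993.

\bibitem{GT19}
P.~Gwi\.zd\.z, M.~Tyran-Kami\'nska, Densities for piecewise deterministic Markov processes with boundary, J. Math. Anal. Appl. 479 (2019) 384--425, arXiv:1906.05610.

\bibitem{khas60}
R.Z.~Khas'minskii, Ergodic properties of recurrent diffusion processes and stabilization of the solution to the Cauchy problem for parabolic equations, Theory Probab. Appl. 5 (1960) 179--196.

\bibitem{LM94}
A.~Lasota, M.C.~Mackey, Chaos, Fractals, and Noise, 2nd ed., Springer, New York, 1994.

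\bibitem{MT93}
S.P.~Meyn, R.L.~Tweedie, Markov Chains and Stochastic Stability, Springer, London, 1993.

\bibitem{RV20}
P.~Robert, G.~Vignoud, Averaging principles for Markovian models of plasticity, 2020, arXiv:2010.08790.

\bibitem{tyran09}
M.~Tyran-Kami\'nska, Substochastic semigroups and densities of piecewise deterministic Markov processes, J. Math. Anal. Appl. 357 (2009) 385--402, arXiv:0804.4889.

\end{thebibliography}

\end{document}
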